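\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Herm}{Herm}

\title{Spectrahedral Realizations of Hyperbolic Cubics\\ with Isolated Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

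\begin{abstract}
We prove that a hyperbolic cubic in seven variables has a spectrahedral cone whenever its real singular points are isolated singularities of the complex hypersurface. In six variables no hypothesis is needed. Both statements come from a theorem in arbitrarily many variables. It allows any number of isolated real singularities of corank at most one, or of corank two with nonzero quartic part, and in particular all real singularities of Milnor number at most $24$. The pencils are glued from local Hermitian kernels, which we obtain by interpolation along the secant lines of the singular scheme.
\end{abstract}

\section*{Introduction}

A form $h$ that is hyperbolic with respect to $e$ determines a closed convex cone $\Lambda_+(h,e)$. This cone is \emph{spectrahedral} if it is the set on which some Hermitian linear pencil is positive semidefinite. The generalized Lax conjecture predicted that this is always so. It holds in three variables \cite{HV}, for quadrics \cite{NT}, and, by a recent theorem of Kummer and Netzer, for forms without real singular points \cite{KN}. A counterexample of degree $16$ in $23$ variables is given in \cite{OpenAI}. It remains to find the degrees, dimensions and singularities for which the statement survives.

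Among cubics, those in four variables \cite{BK} and the symmetric ones \cite{BLS} have spectrahedral cones. Netzer settled five variables by means of Clifford realizations, and showed that such realizations do not always exist in six variables \cite{Netzer}. The difficulty with singular cubics comes from lines. Any two singular points span a line on the hypersurface, and a degenerate singular point carries further lines. The arguments of \cite{KN,NS} depend on the absence of real lines meeting the cone.

We call a singular point \emph{isolated} if it is isolated in the singular locus of the complex projective hypersurface. Our main result in fixed dimension is Theorem~\ref{t:seven}, with Corollary~\ref{c:six}:
\emph{A hyperbolic cubic in seven variables whose real singular points are isolated has a spectrahedral cone. So does every hyperbolic cubic in six variables.}

We deduce this from a result that does not depend on the dimension. At a real double point, a hyperbolic cubic is analytically equivalent to
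\[
Q(w)-F(z),\qquad z\in\R^l,
\]
where $Q$ is a Lorentz form and $F\ge0$ vanishes to order at least four. The number $l$ is the \emph{corank}; let $F_4$ be the quartic part of $F$. Theorem~\ref{t:tame} states that the cone is spectrahedral if all real singular points are \emph{tame} (Definition~\ref{d:tame}). An isolated point is tame in each of the following cases:
\begin{itemize}
\item[(a)] $l\le1$;
\item[(b)] $l=2$ and $F_4\ne0$;
\item[(c)] $l$ is arbitrary and $F_4$ is interior to the cone of sums of squares.
\end{itemize}
Cases (a) and (b) include all double points of Milnor number at most $24$, since the remaining ones have Milnor number at least $5^2$ or $3^3$.

The last step of the proof is the idea of \cite{KN}. One constructs a Hermitian family of linear forms on the complex hypersurface, and turns it into a pencil using Stone--Weierstrass and the factorization theorem of Quillen and Catlin--D'Angelo \cite{Quillen,CD}. We carry this out on a blow-up, relative to ideals that record how the boundary flattens near the lines. The main work is to construct these ideals and the local families.

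We do not settle cubics in seven variables with a non-isolated real singular point, and we obtain no bound on the size of the pencils.

\section{Setup}

Let $h$ be a cubic on a real vector space $V$, hyperbolic with respect to $e$, with $h(e)>0$. Let $\Lambda$ be its closed cone and $X$ its complex projective zero set. Polarizations are written $h(\cdot,\cdot,\cdot)$ and $Q(\cdot,\cdot)$, and $g^{(k)}$ is the part of degree $k$ of a germ $g$. The letter $\fm$ denotes the maximal ideal at the point under consideration. We use two consequences of \cite{Garding}: for $y\in\Lambda$, each polynomial $s\mapsto h(x+sy)$ with $x\in V$ is real-rooted or zero, and $\partial_yh$ is zero or hyperbolic with cone containing $\Lambda$.

Reducible cubics are covered by \cite{NT}, and a lineality space can be factored out. So we assume that $h$ is irreducible and that $\Lambda$ is pointed.

\subsection{Singular points and residual germs}

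Every real singular point is now a double point, represented by some $p\in\Lambda$. Put $Q=\partial_ph=3h(p,\cdot,\cdot)$, and write
\[
V=\R p\oplus U\oplus N,\qquad \Pi_p:=\ker Q=\R p\oplus U,\qquad e\in N.
\]
Let $L\subset N$ be the Lorentz cone of $Q$ that contains $e$. For $z\in U$, the discriminant of $t\mapsto h(sp+z+te)$ is nonnegative for all $s$, and its $s^3$-coefficient is $-4Q(e)^3h(z)$. Hence $h|_U=0$, so $\dim N\ge2$ and
\[
h(sp+z+w)=sQ(w)-2Q(\phi(z),w)+3h(z,w,w)+h(w)
\]
with a quadratic map $\phi\colon U\to N$.

\begin{lemma}\label{l:sign}
We have $h\le0$ on $U+\partial L$. Conversely, any cubic $g=sQ(w)+g_0(z,w)$ with $g_0\le0$ on $U+\partial L$ is hyperbolic, with open cone $\{w\in\operatorname{int}L,\ g>0\}$.
\end{lemma}

\begin{proof}
Let $x=z+\nu$ with $0\ne\nu\in\partial L$. If $h(x)>0$, then $t\mapsto h(x+sp+te)$ has positive coefficients for large $s$. Thus $x+sp$ is interior to $\Lambda$, although $Q$ vanishes there.

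For the converse, take a generic line whose direction lies in the stated set. On it $Q$ has roots $t_1<t_2$, and $g(t_1)\ge0\ge g(t_2)$. So $g$ has three real roots, at most one of which exceeds $t_2$. This gives hyperbolicity and shows that the set lies in the open cone. The open cone cannot cross $\{w\in\partial L\}$, so it equals the set.
\end{proof}

For $0\ne\nu\in\partial L$, the quadratic form
\[
C_\nu(z,s):=-h(z+s\nu)/s=2Q(\phi(z),\nu)-3s\,h(z,\nu,\nu)-s^2h(\nu)
\]
is therefore positive semidefinite. In particular $\phi(U)\subset L$.

By the implicit function theorem there is a germ $p(z)=p+z+w(z)$, with $w(z)=\phi(z)+O(|z|^3)$ in $N$, such that $\nabla h(p(z))$ vanishes on $N$. The \emph{residual germ} is $F(z)=-h(p(z))$. It has $F_4=Q(\phi)$, and $F\ge0$ because $h(p(z)+te)$ is real-rooted.

\begin{definition}\label{d:tame}
The point $p$ is \emph{tame} if it is isolated and $F=\sigma_1^2+\dots+\sigma_r^2$ with real analytic germs $\sigma_i$ such that
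\begin{itemize}
\item[(T1)] the components of $\hat\phi:=(\phi,-\sigma^{(2)})$ span all quadratic forms on $U$;
\item[(T2)] the $\sigma_i^{(2)}$ have no nonreal common zero in $\mathbb P(U_\C)$.
\end{itemize}
\end{definition}

We give $\hat N=N\oplus\R^r$ the Lorentz form $\hat Q(w,w_*)=Q(w)-|w_*|^2$, and call the half of its cone that contains $e$ the \emph{future}. The form is extended by zero to $\Pi_p$. Then $\hat\phi$ takes future null values on $U$.

\begin{lemma}\label{l:tame}
An isolated real singular point is tame in the cases \textup{(a)}, \textup{(b)}, \textup{(c)} of the introduction.
\end{lemma}

\begin{proof}
We have $\nabla h(sp+z)=-2Q(\phi(z),\cdot)$. As $p$ is isolated, $\phi$ has no zero in $\mathbb P(U_\C)$. This proves (a). In case (c), write $F=v^TG(z)v$, where $v$ lists the quadratic monomials and $G(0)\succ0$, and take $\sigma=G^{1/2}v$.

In case (b) we may assume that $F_4$ has a real zero, since otherwise (c) applies. Nonnegative analytic germs in two variables are sums of squares \cite{BR}. The $\sigma_i^{(2)}$ share a real zero and do not all vanish identically, which gives (T2). If (T1) failed, the null vectors $\hat\phi(z)$ would lie in a plane, hence on one line, and $\phi$ would have a complex zero.
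\end{proof}

Until the end of Section~\ref{s:local}, all real singular points are tame. There are then finitely many of them. Euler's identity and the definition of $p(z)$ give
\begin{equation}\label{e:grad}
\nabla h(p(z))=\textstyle\sum_k\sigma_k(z)g_k(z),\qquad g_k(z)\in V^*,\quad g_k(0)=0 .
\end{equation}
In particular, $z=0$ is an isolated complex zero of $\sigma$.

\subsection{Lines and the blow-up}

An \emph{edge} is the complex line through two real singular points. A \emph{tangent} at $p$ is a complex line through $p$ and some $z_0\in U_\C\setminus0$. Edges and tangents lie in $X$, and we call them \emph{special lines}.

\begin{lemma}\label{l:lines}
\begin{itemize}
\item[(i)] The kernel of $C_\nu$ has dimension at most one. It contains $(z,1)$ exactly when $p$ and $z+\nu$ span an edge, and $(z,0)$ exactly when $\hat\phi(z)\in\R(\nu,0)$.
\item[(ii)] For $0\ne\nu\in L$, the form $Q(\nu,\cdot)$ is positive on $\Lambda\setminus\R p$, except on the edge in \textup{(i)} if there is one.
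\item[(iii)] Every real line of $X$ that meets $\Lambda\setminus0$ is special. Two special lines can meet only in a real singular point.
\item[(iv)] Let $x\in X$ lie on no special line. If $x$ is nonreal, some real linear form vanishes at $x$ and is positive on $\Lambda\setminus0$. If $x$ is real and smooth, one of $\pm\nabla h(x)$ is positive on $\Lambda\setminus\R x$. If moreover $x\in\Lambda$, the second fundamental form of $X$ at $x$ is definite.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $C_\nu(z,1)=0$, then $z+\nu$ maximizes $h$ on $U+\partial L$. With a Lagrange multiplier $s$, the point $sp+z+\nu$ is singular. The converse and the statement on $(z,0)$ are clear. A two-dimensional kernel would give infinitely many edges or contradict (T1).

(ii) We have $\Pi_p\cap\Lambda=\R_+p$, since $\partial_eh(sp+z)<0$ for $z\ne0$. So another zero in $\Lambda$ requires $\nu\in\partial L$, and is a multiple of some $sp+z+\nu$. It lies on $\partial\Lambda$, whence $C_\nu(z,1)=0$.

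(iii) A real line of $X$ through $p$ is special by (i). One through a smooth point of $\partial\Lambda$ meets $\Lambda$ in a segment, whose ends must be singular. Two tangents at $p$ meet only in $p$. In any other forbidden intersection, two of the edges and spaces $\Pi_p$ would share a real smooth point. But by (i) and (ii), the tangent hyperplane at a real smooth point of $\Pi_p$ exposes $\R_+p$, and the one along an edge exposes its segment.

(iv) If the real line through $x$ and $\bar x$ met $\Lambda\setminus 0$, real-rootedness would put it in $X$. So it can be separated from $\Lambda$. Now let $x$ be real and smooth, and suppose $\nabla h(x)y=0$ with $y\in\Lambda\setminus\R x$. Then $h(x+sy)$ is nonzero and has a multiple root. Moving $x$ off $X$ to a suitable side creates nonreal roots, which is impossible. Finally let $x\in\Lambda$, and let $v\notin\R x$ be tangent to $X$ at $x$. Then $h(x+sv)=3s^2h(x,v,v)+s^3h(v)$ is nonzero, and nonpositive for small $s$. Hence $h(x,v,v)<0$.
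\end{proof}

Put $\hat p(z)=(p(z),-\sigma(z))$ and $\tilde p(z)=(\hat p(z),-z\otimes\sigma(z))$. Both have quadratic part $\hat\phi$.

\begin{lemma}\label{l:jet}
For $0\ne z_0\in U_\C$ we have $\tilde p^{(3)}(z_0)\notin\hat\phi(z_0,U_\C)$.
\end{lemma}

\begin{proof}
If $\sigma^{(2)}(z_0)\ne0$, this is seen in the last component. Otherwise we may take $z_0$ real, by (T2), and $\nu=\phi(z_0)$ is null. Suppose $\tilde p^{(3)}(z_0)=-2\hat\phi(z_0,z_1)$, where we may take $z_1$ real. Along $z=tz_0+t^2z_1$ we get $\sigma=O(t^4)$ and $p(z)=p+tz_0+t^2(z_1+\nu)+O(t^4)$. By \eqref{e:grad}, $h(p+tz_0+t^2(z_1+\nu))=O(t^8)$, so $h(z_1+\nu)=0$. Thus $C_\nu$ vanishes at $(z_0,0)$ and $(z_1,1)$, contrary to Lemma~\ref{l:lines}(i).
\end{proof}

For $x=p+z+w$ near $p$ set
\[
\hat w=(x,0)-\hat p(z)=(w-w(z),\sigma(z))\in\hat N_\C .
\]
The components of $\hat w$ generate an ideal supported at $p$. Let $Y\to X$, $\eta\mapsto x(\eta)$, be the blow-up of all these ideals. It is an integral real projective variety. Denote the exceptional divisor by $E=\bigcup E_p$ and its ideal by $\cE$. Let $T\subset Y(\R)$ be the closure of the set of smooth points of $\partial\Lambda$.

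On $X$ we have $\hat Q(\hat w)\in\fm(\hat w)^2$, so the points of $E_p$ are null directions of $\hat Q$. Also $\partial_eh\equiv2\hat Q(e,\hat w)$ modulo $\fm(\hat w)$. We scale points of $T$ to lie in a compact base of $\Lambda$. Then
\[
\epsilon:=\partial_eh
\]
generates $\cE$ near $T$ and is nonnegative on $T$. On $T\cap E_p$, the vector $\hat w/\epsilon$ is future null.

The strict transform of a tangent meets $E_p$ in $[\hat\phi(z_0)]$, and that of an edge meets it in $[(\nu,0)]$. By (T1) and Lemma~\ref{l:lines}, the strict transforms are pairwise disjoint. We call them special lines as well.

\section{Positive kernels}

\subsection{A local criterion}

Write $(\eta,y)$ for points of $Y^2$ and $(\eta,\eta',y)$ for points of $Y^3$. There $\cE$ and $\epsilon$ always refer to $y$. Put $g^*(\eta',y)=\overline{g(\bar\eta',\bar y)}$, with transposition for vectors. Let $I_\Delta$ be the ideal of the diagonal. Given real coherent ideals $\cE I_0\subset I\subset I_0\subset I_\Delta$ on $Y^2$, set
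\[
\cN=II^*+\cE I_0I_0^* .
\]

\begin{definition}
A \emph{kernel} at $\eta_0\in Y$ is a holomorphic germ $K(\eta,\eta')\in V_\C^*$ at $(\eta_0,\bar\eta_0)$ such that $K_y:=K(\eta,\eta')(x(y))$ lies in $\cN$ at $(\eta_0,\bar\eta_0,y_0)$ for all $y_0\in Y$. It is \emph{positive} if, for all $y_0\in T$,
\begin{equation}\label{e:pos}
K_y\equiv g^*Mg+\epsilon f^*M_0f\pmod{\fm\cN},
\end{equation}
where $g,f$ are vectors of generators of $I,I_0$ and $M,M_0$ are positive definite Hermitian matrices.
\end{definition}

This says that the class of $K_y$ is interior to the cone spanned by the classes $g^*g$ and $\epsilon f^*f$ with $g\in I$, $f\in I_0$. So the choice of generators is immaterial. It even suffices that $I=(g)+\epsilon I_0$ and $I_0=(f,g)$. Indeed, the missing terms $\epsilon^2f^*f$ and $\epsilon g^*g$ lie in $\fm\cN$ if $\epsilon(y_0)=0$, and otherwise they are positive multiples of terms already present. Where $I=(1)$, condition \eqref{e:pos} just says that $K_y$ has a positive value.

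\begin{theorem}\label{t:glue}
If there is a positive kernel at every point of $Y$, then $\Lambda$ is spectrahedral.
\end{theorem}

\begin{proof}
Embed $Y$ in a projective space over $\R$. The variety $\Omega=\{\eta\cdot\eta'\ne0\}\subset Y^2$ is affine and contains all pairs $(\eta,\bar\eta)$. Kernels are the germs of the kernel of the sheaf map $\cO_{Y^2}\otimes V^*\to\mathrm{pr}_*(\cO_X(1)\otimes\cO_{Y^3}/\cN)$. By GAGA for proper morphisms \cite{SGA}, this sheaf is algebraic, and thus generated by regular sections on $\Omega$. So each local positive kernel can be replaced by such a section without changing its classes in \eqref{e:pos}. After averaging, we may assume that it is Hermitian, that is, $K(\eta,\eta')=\overline{K(\bar\eta',\bar\eta)}$.

Choose a real affine neighborhood $Y_0$ of $T$ on which $\epsilon$ is regular and generates $\cE$. On $Y\times Y_0$, the ideals $I,I_0$ are generated by vectors $g,f$ of forms in $\eta$ of one degree $k$. Positivity at $(\eta_0,\bar\eta_0,y_0)$ is then equivalent to an identity
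\begin{equation}\label{e:global}
(\eta\cdot\eta')^kK_y=g^*Mg+\epsilon f^*M_0f
\end{equation}
with Hermitian matrices of regular functions on $\Omega\times Y_0$ that are positive definite at that point. Hence positivity is an open condition on the point, and also on the coefficients of a real linear combination of Hermitian sections. It is preserved by convex combinations.

By Stone--Weierstrass, Hermitian regular functions are dense among the continuous real functions of $(\eta,y)\in Y\times T$, where $\eta'=\bar\eta$. Approximating a partition of unity on $Y$, we obtain one section $K$ that is positive everywhere. Next approximate a partition of unity on $Y\times T$ by functions with sum exactly one. This gives one identity \eqref{e:global} with $M,M_0\succ0$ on all of $Y\times T$.

Clear denominators in $M,M_0$, and add a large scalar sum of Hermitian squares of equations of $Y$. The matrices become bihomogeneous and positive definite at all $(\eta,\bar\eta)\neq0$ in the ambient space. By \cite[Theorem~1]{CD}, the product of such a matrix with a high power of $\eta\cdot\eta'$ has a positive definite coefficient matrix. This property is open and persists for higher powers, so one power serves all $y\in T$. Thus for some $j$ and all $y\in T$, the biform $(\eta\cdot\eta')^jK_y$ is a sum of Hermitian squares on $Y^2$.

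Let $v$ list a real basis of the forms of degree $j$ modulo the ideal of $Y$. Then
\[
(\eta\cdot\eta')^jK(\eta,\eta')(x)=v(\eta')^T\mathsf L(x)v(\eta)
\]
for a unique Hermitian pencil $\mathsf L\ne0$. It is positive semidefinite on $\partial\Lambda$, hence on $\Lambda$, and so $\mathsf L(e)\ne0$. Since $I_0\subset I_\Delta$, we have $\mathsf L(x(\eta))v(\eta)=0$. For a dense set of points $x(\eta)\in\partial\Lambda$ we also have $\mathsf L(e)v(\eta)\ne0$. Then $\mathsf L(x(\eta)-te)$ is not positive semidefinite for any $t>0$. So $\partial\Lambda$ lies in the boundary of $\{\mathsf L\succeq0\}$, and the two cones agree.
\end{proof}

\subsection{Interpolation on pairs of points}

We use the two-point Taylor formula: a germ $g(z_y)$ is the sum of an affine function of $z_y$ and a bilinear expression $R(z_y-z,z_y-z')$. The coefficients of the affine function are holomorphic in $(z,z')$, and those of $R$ in $(z,z',z_y)$. At the origin they are the Taylor coefficients of $g$. We now need an analogue in which points are replaced by schemes $A$ of length two. There are two types. Each comes with a ring $\cO$, an ideal $\fa$, a basis of $\cO_A$, and a finite \emph{list} of elements of $\fa$.

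\begin{itemize}
\item[I.] $\cO=\C\{z_1\}\times\C\{z_2\}$, with vector variables $z_i$. The list consists of the coordinates, and they generate $\fa$. The scheme $A$ has one point near each origin. The basis consists of the two idempotents.
\item[II.] $\cO=\C\{t,\beta\}$, with a vector variable $\beta$, and $\fa=(t^2,\beta)$. The list contains $t^2,\beta,t^3,t\beta$. The scheme $A$ is given by $\pi:=t^2-\tau_1t-\tau_0=0$ and $\beta=\beta_0+\beta_1t$, with small parameters. The basis is $1,t$.
\end{itemize}

For $g\in\cO$, write $\bar g$ for its class in $\cO_A$, viewed also as a column. The ideal $I_A$ is generated by the elements $\gamma=g-\bar g$, where $g$ runs through the given generators of $\fa$.

Fix a vector space $\tilde V$ and a germ $P\in\cO\otimes\tilde V$ whose coefficients modulo $\fa^2$ are linearly independent. Fix a complement $\tilde N$ of their span. A \emph{configuration} is a triple $(A,\mu,\theta)$ with $\mu\in\cO_A^*$ and $\theta\in\tilde N$. Let $H$ be the matrix of the form $(g,g')\mapsto\mu(gg')$ on $\cO_A$. Thus $H=\diag(\lambda_1,\lambda_2)$ in type I, and $H=(m_{i+j})_{i,j=0}^1$ with $m_k=\mu(t^k)$ in type II. Put
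\[
d=\det H,\qquad n=d\theta,\qquad \tilde x=\mu(P)+n .
\]
Let $\omega$ be the two-rowed matrix formed by the columns $\bar g$, for $g$ in the list, and by the blocks $\theta_i\adj H$. We only consider configurations with small $\omega$.

Take three configurations, with matrices $\omega,\omega',\omega_y$, and put $\delta=\omega_y-\omega$, $\delta'=\omega_y-\omega'$. A function $f$ of configurations \emph{has Gram matrix} $G=G^T$ if
\begin{equation}\label{e:gram}
f_y-\Theta(\tilde x_y)=\tr(M\delta'^TH_y\delta)+\textstyle\sum_in_{i,y}R_i(\delta,\delta').
\end{equation}
Here $\Theta\in\tilde V^*$ is holomorphic in $(\omega,\omega')$ and vanishes at the origin. The matrix $M$ and the bilinear forms $R_i$ are holomorphic in $(\omega,\omega',\omega_y)$, and $M(0)=G$. A function may have several Gram matrices. We view $G$ as a quadratic form with one variable for each column of $\omega$.

\begin{lemma}\label{l:gram}
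\begin{itemize}
\item[(i)] If $c=\omega a$ with $a$ constant, then $c^THc$ has Gram matrix $aa^T$.
\item[(ii)] Let $G_0(\omega)$ be a germ vanishing at $0$. Then $n_iG_0^{(1)}$ is a linear combination of entries of $\omega^TH\omega$, and the resulting Gram matrix is also one of $n_iG_0$.
\item[(iii)] If $g\in\fa^2$, then $\mu(g)$ has a Gram matrix. It can be taken to be zero if $g\in\fa^3$, and to be $g^{(2)}$ in type I.
\end{itemize}
Real data give real Gram matrices.
\end{lemma}

\begin{proof}
Let $f_k$ run through the entries of $H$ and $H\omega$. We first prove \eqref{e:gram} with $\Theta(\tilde x_y)$ replaced by $\sum_k c_k(\omega,\omega')f_{k,y}$, where $c_k(0)=0$. Symmetry of $M(0)$ is obtained by averaging over the exchange of $\omega$ and $\omega'$.

For (i), expand $\delta'^TH_y\delta$. For (ii), use $H\theta_i\adj H=n_iI_2$ and apply the two-point Taylor formula to $G_0$.

For (iii), write $g=\sum q_{jk}g_jg_k$ in the generators of $\fa$, with $q_{jk}\in\fa$ if $g\in\fa^3$. By the Weierstrass preparation theorem, germs modulo $I_AI_{A'}$ are generated over the parameters by the monomials outside $\fa^2$. The difference $g-\sum q_{jk}\gamma_j\gamma_k'$ vanishes when the parameters do. Hence
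\[
g=\rho+\textstyle\sum\tilde q_{jk}\gamma_j\gamma_k',
\]
where $\rho$ is a combination of those monomials, and $\rho$ and $\tilde q-q$ vanish when the parameters do. The values of $\mu$ on those monomials are among the $f_k$. On $A_y$, each $\gamma_j$ is a column of $\delta$. In type II, $t\gamma_j$ is a combination of such columns, because
\[
t\pi=t^3-\overline{t^3}-\tau_1\pi,\qquad t(\beta-\bar\beta)=t\beta-\overline{t\beta}-\beta_1\pi .
\]
Reducing $\tilde q$ on $A_y$ and applying $\mu_y$ gives the claim.

Finally, each $f_k$ is an $n_i$ or a value of $\mu$. By the independence assumption, it is a linear form in $\tilde x$ plus some $\mu(g)$ with $g\in\fa^2$. What we have just proved gives a linear system for the $f_{k,y}$ whose matrix is the identity at the origin. Solving and substituting yields \eqref{e:gram}. As $c_k(0)=0$, this does not change $M(0)$.
\end{proof}

\subsection{Charts and ideals}

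Let $Z\subset Y$ be a special line. For a tangent we use type II, with $z=tz_0+\beta$ and $P=\tilde p$. We add the $\sigma_k$ to the list, and choose $\tilde N$ inside $\hat N\oplus(U\otimes\R^r)$, complexified if $z_0$ is nonreal. For an edge $p_1p_2$ we use type I, with $P=(\hat p_1,\hat p_2)$ taking values in $V\oplus\R^{r_1}\oplus\R^{r_2}$, and with $\tilde N\supset\R^{r_1}\oplus\R^{r_2}$. The independence assumption holds by (T1) and Lemma~\ref{l:jet} for a tangent, and by $\Pi_{p_1}\cap\Pi_{p_2}=0$ for an edge. For real $Z$ all choices are made real.

\begin{lemma}\label{l:chart}
Near $Z$, the equation $(x(\eta),0)=\mu(P)+d\theta$ has a unique holomorphic solution with $\omega=0$ on $Z$. Moreover $H\ne0$, the function $d$ generates $\cE$, and $([H],\omega)$ is an embedding.
\end{lemma}

\begin{proof}
Where $d\ne0$, the $n_i$ and the values of $\mu$ on the monomials outside $\fa^2$ are coordinates on configurations. The values on $\fa^2$ vanish to second order at $\omega=0$. So the inverse function theorem applies.

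Near $E_p$, the variety $Y$ is embedded in the blow-up of $\mathbb P(\tilde V)$ along the submanifold parametrized by the branch of $P$ through $p$. At the end $p_1$ of an edge we have
\[
\tilde x/\lambda_1=\hat p_1(z_1)+(\lambda_2/\lambda_1)\bigl(\hat p_2(z_2)+\lambda_1\theta\bigr).
\]
Thus $(z_1,\lambda_2/\lambda_1,z_2,\lambda_1\theta)$ are coordinates on that blow-up. For a tangent, put $m_0=1$ and $z=\mu(z)$. Then
\begin{equation}\label{e:normal}
\tilde x=\tilde p(z)+d\nu,\qquad \nu=\tilde p[t_1,t_2,m_1]+\theta,
\end{equation}
where $t_1,t_2$ are the roots of $\pi$ and the divided difference is taken along $\beta=\beta_0+\beta_1t$. The configuration is determined by $(z,d,\tau_1,\beta_1,\theta)$. At $z=0$, $d=0$, the vector $\nu$ has constant term $\hat\phi(z_0)$ and linear part
\begin{equation}\label{e:lin}
\dot\nu=\tau_1\tilde p^{(3)}(z_0)+2\hat\phi(z_0,\beta_1)+\theta .
\end{equation}
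This parametrizes a complement of $\hat\phi(z_0)$ in the normal space. So we again have coordinates on the blow-up.
\end{proof}

Denote by $v$, $n_*$ and $n_t$ the components of $n$ that correspond to $V$, $\sigma$ and $t\sigma$. We use the subscripts $*$ and $t$ for other vectors too. On $Y$ we have $\mu(\sigma)=n_*$ and, for a tangent, $\mu(t\sigma)=n_t$. Therefore
\begin{equation}\label{e:sigma}
\bar\sigma=\adj(H)(\theta_*,\theta_t)^T\ \text{ for a tangent},\qquad \sigma(z_i)=n_{*i}/\lambda_i\ \text{ for an edge}.
\end{equation}

Let $\fb=(\theta)$. By \eqref{e:sigma}, $\sigma$ vanishes on $A$ modulo $\fb$. So the zero set of $\fb$ is the union of the special lines. In the ambient blow-up, $\{\theta=0\}$ is the manifold swept out by the secants of $P$. Neither this manifold nor the map $A$ on it depends on the chart. Hence $\fb$, extended by the unit ideal, is a global real ideal on $Y$, and $A$ is well defined modulo $\fb$.

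Let $\cL\subset\cO_Y\otimes V^*$ be the sheaf of all $\zeta$ such that $\zeta(x(\eta))=0$ and $\zeta(p(z))$ vanishes on $A$ modulo $\fb$. Let $I_0$ be the ideal $(\delta)$ near pairs of points on a common special line, and $I_\Delta$ elsewhere. Put
\[
I=\cE I_0+\bigl(\zeta(x(y)):\zeta\in\cL\bigr).
\]
If $\eta$ lies on no special line, then $I=\cE I_\Delta+(x(\eta)\wedge x(y))$.

Suppose $Z$ meets $E_p$. For small $z\in U_\C$, let $[z]$ be the configuration with $\theta=0$ in which the point of $\operatorname{Spec}\cO/\fa$ belonging to $p$ is translated to $z$, and $\mu$ is evaluation at $z$. It has $\tilde x=P(z)$. Let $J$ be the ideal generated by the entries of $H_{[z]}(\omega_{[z]}-\omega)$.

\begin{lemma}\label{l:ideals}
The ideals $I_0$ and $I$ are well defined, real and coherent. Near $Z\times Z$ we have $I=(H_y\delta)$. Near $Z\times(E_p\setminus Z)$, where $E_p$ meets $Z$, we have $I_0=(1)$ and $I=\cE+J$, with $z=z(y)$. At all other points of $Z\times Y$ we have $I=(1)$.
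\end{lemma}

\begin{proof}
Let $D$ be the ideal of $2\times2$ minors expressing that $H_y$ is proportional to $H$. The matrix $H_y\delta$ contains the blocks $n_{i,y}I_2-\theta_iH_y\adj H$. Their traceless parts show that $\fb D\subset(H_y\delta)$. Also $I_\Delta=(\delta)+D$. Near the diagonal we can scale an entry of $H$ to one, and find
\[
(\delta)=(A_y-A)+\fb I_\Delta+(g_y-g:g\in\fb).
\]
Off the diagonal we get $(\delta)=(A_y-A)+\fb+\fb_y$. These expressions are independent of the chart, and they equal $I_\Delta$ unless both points lie on one special line. So $I_0$ is well defined.

Now let $y$ be any configuration, put $x_y=\mu_y(p)+v_y$, and compute modulo $(H_y\delta)$. Then $\mu_y$ kills $I_A$. Choose $c$ with $H_y\equiv cH$ modulo $D$. Then $bH_y\equiv cbH$ for $b\in\fb$, and so $n_y\equiv cn$. For $\zeta\in\cL$ this gives $\zeta(x_y)\equiv c\,\zeta(x(\eta))=0$. Also $d_y\delta\equiv0$.

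Conversely, the entries of $H_y\delta$ are combinations of the $f_{k,y}$ with coefficients depending on $\eta$. Apply Lemma~\ref{l:gram} with $\omega'=\omega$. It shows that each entry equals $\zeta(\tilde x_y)$ modulo $(\delta)(H_y\delta)$, for some $\zeta(\eta)\in\tilde V^*$. Taking $y=\eta$ gives $\zeta(x(\eta))=0$. Taking $y=(A,\mu',0)$ with arbitrary $\mu'$ shows that $\zeta(P)$ vanishes on $A$ modulo $\fb$. So $\zeta|_V\in\cL$, by \eqref{e:sigma}.

Apply these two observations to $y$ near $Z$, and to $[z]$, using $(x(y),0)\equiv P(z)$ modulo $\cE$. Nakayama's lemma gives both formulas for $I$. At the remaining points, $x(y)$ is off the line $x(Z)$. Every linear form vanishing on that line extends to a germ of $\cL$, so $I=(1)$ there.
\end{proof}

We need one more chart. Let $Z=\{[\nu]\}$ be a real point of $E_p$ on no special line, with $\nu$ future null. Near it, write $\hat w=d(\nu+\theta)$, with $\theta$ in a complement $\tilde N$ of $\nu$ in $\hat N$. This is a chart of type I with $z_1=(z,s)$, with no variable $z_2$, and with $P=\bigl((\hat p(z),s),(\nu,-1)\bigr)$. On $Y$ we have $\lambda_1=1$ and $\lambda_2=s=d$. The columns of $\omega$ are $(z,0)^T$, $(s,0)^T$, $(n,0)^T$ and $(0,\theta)^T$. We define $[z]$ with $s=0$. Since
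\begin{equation}\label{e:wedge}
(x(\eta)\wedge x(y))=(z_y-z,\ \hat w_y-\hat w)\quad\text{near }E_p\times E_p,
\end{equation}
the formula $I_0=(\delta)$ and the descriptions in Lemma~\ref{l:ideals} hold for this chart too.

\section{Cubics with tame singularities}\label{s:local}

We now construct a positive kernel at every point of $Y$. Linear forms on the enlarged spaces are tacitly restricted to $V$.

\subsection{Points that need no chart}

\begin{proposition}\label{p:easy}
Let $\eta_0$ lie on no special line, and suppose it is not a real point of $E$. Then there is a positive kernel at $\eta_0$.
\end{proposition}

\begin{proof}
If $\eta_0\notin E$, then $\cN=I_\Delta I_\Delta^*$, and we use Lemma~\ref{l:lines}(iv). For nonreal $\eta_0$, extend the separating form to a germ that vanishes at $x(\eta)$ and $x(\eta')$. For real $\eta_0$, write $X$ as a graph $s=g(z)$ over its tangent hyperplane, with $s\ge0$ on $\Lambda$. Let $K$ be $s$ minus the affine part of the two-point Taylor formula for $g$.

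Now let $\eta_0=[\nu_0]\in E_p$ be nonreal. Write $\hat w=d\nu$, where $d$ is a linear form in $\hat w$. The real and imaginary parts of $\nu_0$ span a negative definite plane. So some future timelike vector $\nu_+$ is orthogonal to $\nu_0$. Extend $\hat Q(\nu_+,\cdot)$ to a germ $\kappa(\eta,\eta')\in\hat N_\C^*$ with $\kappa(\nu)=-d^*$ and $\kappa(\nu^*)=-d$. By the two-point Taylor formula for $\kappa(\hat p(z))$, we can add an affine function of $z_y$ to $\kappa$ so that, near $E_p$,
\[
K_y=R(z_y-z,z_y-z')+dd^*+\kappa(\hat w_y),\qquad R(0)=\hat Q(\nu_+,\hat\phi)\succ0 .
\]
For $y$ near $E_p\setminus\{\eta_0\}$ we have $I_0=(1)$ and $I=\cE+(z_y-z,d)$, by \eqref{e:wedge}. This gives membership in $\cN$ on $E_p\setminus\{\eta_0,\bar\eta_0\}$, and positivity on $T\cap E_p$. For $y$ near $\eta_0$, the last two terms equal $(d-d_y)d^*+d_y\kappa(\nu_y-\nu)$, which lies in $II^*+\cE I_0=\cN$. The point $\bar\eta_0$ is symmetric. Off $E_p$ we have $\cN=(1)$, and Lemma~\ref{l:lines}(ii) gives positivity.
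\end{proof}

\subsection{Real charts}

Let $Z$ be a real special line, or a real point of $E$ on no special line. For functions of configurations, write $f\sim f'$ if they agree on $Y$ and are congruent modulo $(z)(\sigma)$ at each $[z]$. A real combination $c=\omega a$ of columns is \emph{redundant} if $c^THc\sim f$ for some $f$ with Gram matrix zero. We then also call the linear form $a$ redundant.

One source of redundancy occurs repeatedly. Suppose that a linear form $\theta'$ in $\theta$ satisfies
\begin{equation}\label{e:red}
\theta'=\textstyle\sum_i\theta_iG_i(\omega)\ \text{ on }Y,\qquad G_i(0)=0 .
\end{equation}
Then both columns $c$ of $\theta'\adj H$ are redundant, since $c^THc\sim\sum_{i,j}n_i(\theta_j\adj H)_{kk}G_iG_j$.

\begin{lemma}\label{l:crit}
Let $\xi\in\tilde V^*$ be real. Suppose that, whenever $Z\cap E_p=\{[\nu]\}$ with $\nu$ future null, $\xi$ restricts on $V\oplus\R^r$ to a positive multiple of $\hat Q(\nu,\cdot)$. Suppose that $\xi(\tilde x)\sim f$, where $f$ has a real Gram form that is positive definite on the common kernel of the redundant forms. Then there is a positive kernel at every point of $Z$.
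\end{lemma}

\begin{proof}
Adding large multiples of the squares of the redundant forms, we may assume that the Gram matrix is positive definite. Take $K=\xi-\Theta$, with $\Theta$ from \eqref{e:gram}.

For $y$ near $Z$, the function $K_y$ is the right side of \eqref{e:gram}. Locally $H_y$ is congruent to $\diag(1,d_y)$, and $n_{i,y}\in\fm\cE$. So $K_y\in\cN$, by Lemma~\ref{l:ideals}. At a point of $T\cap Z$, either $H\succ0$, or $H\succeq0$ has rank one and $\hat w/d$ is future null. In both cases $H_y$ is locally congruent to $\diag(1,\epsilon)$ over the reals. This gives \eqref{e:pos}.

For $y$ near $E_p\setminus Z$, write $K_y=K(P(z))+K\bigl((x(y),0)-P(z)\bigr)$. Apply \eqref{e:gram} to the configuration $[z]$. Here $\cN=JJ^*+\cE$, and we get
\[
K_y\equiv\tr\bigl(M\delta_{[z]}'^TH_{[z]}\delta_{[z]}\bigr)+\xi(\hat w_y)\pmod{\fm\cE}.
\]
This lies in $\cN$. It is positive on $T$, because $H_{[z]}$ is a real square of rank one and distinct future null directions have positive product. At all other $y$ we have $\cN=(1)$, and $\xi>0$ on $T$ by Lemma~\ref{l:lines}(i) and (ii).
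\end{proof}

\begin{proposition}\label{p:real}
There is a positive kernel at every real point of $E$ and at every point of a real special line.
\end{proposition}

\begin{proof}
We check Lemma~\ref{l:crit} in the three charts. Throughout, the $G_i$ are germs in $\omega$ that vanish at $0$.

\emph{A point $[\nu]\in E_p$ on no special line.} Take $\xi=2\hat Q(\nu,\cdot)$, and write $\nu=(\nu_N,\nu_*)$. Expand $h$ at $p(z)$ and divide by $d^2$. On $Y$ this gives
\[
\xi(\theta)=g+\textstyle\sum\theta_iG_i,\qquad g=-3h(p(z)-p,\nu_N,\nu_N)-s\,h(\nu_N),
\]
where $\sum\theta_iG_i\equiv-\hat Q(\theta)$ modulo $(\theta)(z,s)$. Hence $\xi(\tilde x)\sim\mu\bigl(\xi(\hat p)+sg\bigr)+\sum n_iG_i$, where the germ in parentheses is extended by zero to the second point.

The columns $(n_i,0)^T$ are redundant, since $n_i^2=n_is\theta_i$. So is $(0,\xi(\theta))^T$, since $d\,\xi(\theta)^2=sg^2+\sum n_iG_i(2g+\sum\theta_jG_j)$. So are the columns $(s\nu_*+n_*,0)^T$, since $s\nu_*+n_*=\sigma(z)$. On the common kernel we thus have $\xi(\theta)=0$ and $s\nu_*=0$, and the Gram form is
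\[
2\hat Q(\nu,\hat\phi(z))-3s\,h(z,\nu_N,\nu_N)-s^2h(\nu_N)-\hat Q(\theta).
\]
The last term is positive definite in $\theta$. If $\nu_*=0$, the rest is $C_{\nu_N}$, which is definite by Lemma~\ref{l:lines}(i). If $\nu_*\ne0$, then $s=0$, and the first term is definite because $[\nu]$ lies on no tangent.

\emph{An edge.} Take $\xi=6h(p_1,p_2,\cdot)$. Abbreviate $q_i=p_i(z_i)$, and let $Q_i$ and $g_i$ be the form $Q$ and the vector $(g_k)$ of \eqref{e:grad} at $p_i$. Expanding $h(\lambda_1q_1+\lambda_2q_2+v)/d$ shows that
\[
\Phi=6h(q_1,q_2,v)+\sum_{i\ne j}\Bigl(\frac{3h(q_i,v,v)-|n_{*i}|^2}{\lambda_j}+n_{*i}\cdot g_i(z_i)\Bigl(q_j+\frac v{\lambda_j}\Bigr)\Bigr)+\frac{h(v)}d
\]
vanishes on $Y$. It has the form $\xi(n)-\sum n_iG_i$. So $\xi(\tilde x)\sim\mu(\xi(P))+\sum n_iG_i$, and $\xi(p_j(z))=-Q_i(z)+O(|z|^3)$ for $i\neq j$.

The Gram form is a sum of two forms, one for each row of $\omega$. Denote the variables of the columns supported in row $j$ by $(z,v,n_{*1},n_{*2})$. The form for row $j$ is
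\[
-Q_i(z+v)+|n_{*i}|^2+\text{terms containing }n_{*j}.
\]
The variables $n_{*j}$ are redundant by \eqref{e:sigma}, and $\xi(v)$ is redundant by \eqref{e:red}. On $\ker\xi$, the form $-Q_i$ is positive semidefinite with kernel $\Pi_{p_i}+\R p_j$. The vector $z+v$ lies in a complement of this kernel, so we have definiteness.

\emph{A real tangent.} Restrict $p(z)$ and $\sigma$ to the line $\beta=\beta_0+\beta_1t$, and write
\[
\bar p=q_0+tq_1,\qquad\sigma=\bar\sigma+\pi\varsigma,\qquad\bar\varsigma=\varsigma_0+t\varsigma_1 .
\]
The difference $p(z)-\bar p$ is $\pi$ times an $N$-valued germ, and $\nabla h(p(z))$ vanishes on $N$. So $h(\bar p)\equiv-|\sigma|^2$ modulo $\pi^2$, and $h(\bar p,\bar p,v)\equiv0$ modulo $\pi$. Comparing degrees in $t$ gives
\[
h(\bar p)=-|\bar\sigma|^2-2\pi\,\overline{\sigma\cdot\varsigma},\qquad h(\bar p,\bar p,v)=\pi\,h(q_1,q_1,v).
\]
For $m_0=1$ we have $\pi(m_1)=-d$. By homogeneity, every configuration satisfies
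\[
h(\mu(p)+v)=2d\,\mu(\sigma\cdot\varsigma)-3d\,h(q_1,q_1,v)+3h(\mu(p),v,v)+h(v)-m_0|\mu(\sigma)|^2 .
\]
Thus the following function vanishes on $Y$:
\[
\Phi=2\varsigma_0\cdot n_*+2\varsigma_1\cdot n_t-3h(q_1,q_1,v)+\bigl(3h(\mu(p),v,v)+h(v)-m_0|n_*|^2\bigr)/d .
\]
The products $m_k\theta_j$ are entries of $\pm\omega$, and the $d\theta_j\theta_k$ are minors of $\omega$. Hence $\Phi=\xi(n)-\sum n_iG_i$, where
\[
\xi(u)=2\hat Q(\hat\phi(z_0),u)+2\sigma^{(3)}(z_0)\cdot u_t
\]
and $\hat Q$ ignores the summand $U\otimes\R^r$. Put $f=\xi(\tilde x)-\Phi=\mu(\xi(\tilde p))+\sum n_iG_i$. Then $f\sim\xi(\tilde x)$. The quadratic part of $\xi(\tilde p)$ is nonnegative and vanishes at $z_0$. So $\xi(\tilde p)\equiv ct^3$ modulo $\fa^2$, for a constant $c$.

To find $c$ and the Gram form, we evaluate $f$ on the configurations \eqref{e:normal} with $z=0$. There $H=\diag(1,d)$, the first row of $\omega$ is $O(d)$, and $\mu(t^3)=d\tau_1$. Moreover $\mu(\sigma)=d\varsigma_0+O(d^2)$, $n_*=\mu(\sigma)+d\nu_*$ and $n_t=\mu(t\sigma)+d\nu_t$. Comparing $\Phi$ with $h(\mu(p)+v)/d$ gives $\Phi=d\bigl(\hat Q(\nu)+2\varsigma_1\cdot\nu_t\bigr)+O(d^2)$. Therefore
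\begin{equation}\label{e:test}
f/d\big|_{d=0}=-\hat Q\bigl(\nu-\hat\phi(z_0)\bigr)+2\bigl(\sigma^{(3)}(z_0)-\varsigma_1\bigr)\cdot\nu_t .
\end{equation}
Both factors of the last term vanish at $(\tau_1,\beta_1,\theta)=0$. So \eqref{e:test} has no linear term, and $c=0$. Thus $f$ has a Gram form $G$, and $\xi(\dot\nu)=\xi(\theta)$ in \eqref{e:lin}. By \eqref{e:gram} with $\omega=\omega'=0$, the quadratic part of \eqref{e:test} is the value of $G$ on the linear part of the second row of $\omega$.

It remains to list the redundant columns. If $g\in\fm\fa$ is in the span of the list, then $\bar g$ is redundant, since $g^2\in\fa^3$. So is the first column of $\theta_i\adj H$, since $n_i\theta_im_2=n_i(\tau_0\theta_im_0+\tau_1\theta_im_1)$. These forms cut out exactly the linear parts of the second rows just considered, which are parametrized by $(\tau_1,\beta_1,\theta)$.

Next, $\bar\sigma-\adj(H)(\theta_*,\theta_t)^T$ is redundant by \eqref{e:sigma}; it imposes $\dot\nu_t=0$. Criterion \eqref{e:red} applies to the components of $\theta$ that belong to $\beta\otimes\sigma$, because $\mu(\beta\otimes\sigma)=\beta_0\otimes n_*+\beta_1\otimes n_t$ on $Y$. It also applies to $\xi(\theta)$. On the common kernel, $\dot\nu$ thus lies in $\hat N$, is orthogonal to $\hat\phi(z_0)$, and ranges in a complement of $\hat\phi(z_0)$. There $G=-\hat Q(\dot\nu)$ is positive definite.
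\end{proof}

\subsection{Nonreal tangents}

\begin{proposition}\label{p:nonreal}
There is a positive kernel at every point of a nonreal tangent $Z$.
\end{proposition}

\begin{proof}
We use conjugate charts along $Z$ and $\bar Z$. The identity
\begin{equation}\label{e:first}
m_2-m_1t=(t-\tau_1)(m_0t-m_1)-m_0\pi
\end{equation}
shows that $J$ is generated by $\gamma=(\pi,\beta-\bar\beta)$ and the $\vartheta_i=\theta_i(m_0t-m_1)$.

By (T1), the null direction $[\hat\phi(z_0)]$ is nonreal. Take $K_0=\hat Q(\nu_+,\cdot)$, with $\nu_+$ future timelike and orthogonal to it. The real form $K_0(\hat\phi)$ is positive definite and vanishes at $z_0$. So it equals $\beta^*\beta$ in suitable coordinates $\beta$. Since $\fm=(\beta,\beta^*)$, we have $\fm^3\subset\fa\fa^*$. For $\omega=\omega'=0$ we can thus write $K_0(\tilde p)=\gamma^*M_1(z)\gamma$, where $M_1(0)$ is Hermitian and its $\beta$-block is the identity.

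Call the coefficient of $t$ in $\bar g$ the \emph{slope} of $g$ on $A$. Some component of $\beta^*$ is nonzero at $z_0$. So a multiple $\ell'$ of a component of $(\beta-\bar\beta)^*$ has slope one on $A$. Define $\ell$ symmetrically. For a constant $c>0$, we seek $K$ and $M$ with
\begin{equation}\label{e:ansatz}
K(\tilde p)=\gamma^*M\gamma+\textstyle\sum_i\bigl(c\,\vartheta_i^*\vartheta_i+a_i\ell'\vartheta_i+a_i'\vartheta_i^*\ell\bigr).
\end{equation}
Here $a_i$ is determined by requiring $c\vartheta_i^*+a_i\ell'$ to have slope $-K(e_i)$ on $A$, where $(e_i)$ is the basis of $\tilde N$. The coefficient $a_i'$ is determined symmetrically.

This is an inhomogeneous linear condition on $K$ in the finite module of germs modulo $I_AI_A^*$. At the base point all $\vartheta_i$ vanish, and $(K_0,M_1)$ is a solution. There the map $K\mapsto K(\tilde p)$ is onto $\cO/\fa\fa^*$, by (T1). By Nakayama's lemma the solution extends holomorphically.

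Let $y$ be near $Z$. Write \eqref{e:ansatz} as $\sum\gamma_jg_j+\sum\vartheta_ig_i'$, with $g_j,g_i'\in J^*$ and $g_i'=c\vartheta_i^*+a_i\ell'$. Then
\[
K_y=\textstyle\sum\mu_y(\gamma_jg_j)+\sum\mu_y\bigl((\vartheta_i-\vartheta_{i,y})g_i'\bigr)+\sum\bigl(\mu_y(\vartheta_{i,y}g_i')+K(e_i)n_{i,y}\bigr).
\]
Each term of the last sum is $n_{i,y}$ times the difference of the slopes of $g_i'$ on $A_y$ and on $A$. So it lies in $\cE I_0$. The other terms have the form $\pm\bar g^TH_yb$, with $g\in J^*$ reduced on $A_y$ and $b$ a column of $\delta$. They lie in $I$, which suffices off $E_p$. Near $E_p$, with $m_{0,y}=1$, we have $\bar g^TH_yb\equiv g(z_y)(H_yb)_1$ modulo $\cE I_0$. Hence $K_y\in\cN$. The same holds near $\bar Z$.

At the other points of $E_p$ we have $\cN=JJ^*+\cE$, and $K_y\equiv K(\tilde p(z_y))+K_0(\hat w_y)$ modulo $\fm\cE$. So $K_y\in\cN$. By (T2), $\sigma^{(2)}(z_0)\ne0$, so some component of $\varsigma$ in $\sigma\equiv\bar\sigma+\pi\varsigma$ is a unit; this congruence holds modulo $\fm(\beta-\bar\beta)$. Now $\sigma(z_y)\in\cE$, together with \eqref{e:sigma} and \eqref{e:first}, gives
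\[
\pi\in\fm(\beta-\bar\beta)+(\vartheta)+\cE .
\]
Substitute this into \eqref{e:ansatz}. Modulo $\fm\cN$ we obtain a Hermitian form in $\beta-\bar\beta$ and $\vartheta$. Its first diagonal block is the identity, and it depends on $c$ only through the term $c\,\vartheta^*\vartheta$. It is therefore positive definite for large $c$. Also $K_0(\hat w_y)/\epsilon>0$ on $T\cap E_p$, and $T$ misses $Z\cup\bar Z$. At all remaining points $\cN=(1)$, and $K_0>0$ on $T$ by Lemma~\ref{l:lines}(ii).
\end{proof}

\begin{theorem}\label{t:tame}
A hyperbolic cubic, in any number of variables, whose real singular points are all tame has a spectrahedral hyperbolicity cone.
\end{theorem}

\begin{proof}
Propositions~\ref{p:easy}, \ref{p:real} and~\ref{p:nonreal} cover all points of $Y$. Apply Theorem~\ref{t:glue}.
\end{proof}

\section{The case of seven variables}

In low dimension, a large corank forces $Q$ to have small rank. We treat these points by explicit Schur complements, in the spirit of \cite{Netzer}. Tameness is no longer assumed.

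\subsection{Singular points of small rank}

\begin{proposition}\label{p:rank}
If $Q$ has rank at most three at some real singular point, then $\Lambda$ is spectrahedral.
\end{proposition}

\begin{proof}
Identify $N$ with the diagonal, or with all, real symmetric $2\times2$ matrices $u$, so that $Q=\det u$. We claim that
\[
h=(s-\lambda)\det u-\textstyle\sum_jw_j^T\adj(u)w_j
\]
with $\lambda$ and $w_j$ linear in $(z,u)$. In rank two, this follows by writing the two forms $C_\nu$ as sums of squares.

In rank three, put $\zeta=(1,t)^T$. The matrix of $C_{\zeta\zeta^T}$ is a positive semidefinite matrix polynomial in $t$, hence a sum of squares \cite{CLR}. For degree reasons, $-h(z+\zeta\zeta^T)$ is then a sum of terms $(a(t)\cdot z+b(t))^2$ with $\deg a\le1$ and $\deg b\le3$. Each $a\cdot z+b$ has the form $\zeta^\perp\cdot w(z,\zeta\zeta^T)$ with $w$ linear, and $\adj(\zeta\zeta^T)=\zeta^\perp\zeta^{\perp T}$. This proves the claim.

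By Lemma~\ref{l:sign}, the open cone is given by $u\succ0$ and $s-\lambda>\sum w_j^Tu^{-1}w_j$. This is the Schur complement condition for a linear pencil.
\end{proof}

\begin{proposition}\label{p:veronese}
If an isolated real singular point has $\operatorname{rank}Q=4$, corank two and $F_4=0$, then $\Lambda$ is spectrahedral.
\end{proposition}

\begin{proof}
The map $\phi$ is null-valued. As in Lemma~\ref{l:tame}, its image spans a three-dimensional space. So we may take $N=\Herm_2(\C)$, $Q=\det$ and $\phi(z)=zz^T$. Then
\[
h=s\det u-z^T\adj(u)z-2z\cdot b(u)-c(u).
\]
Write $u=u_0+i\rho\mathsf J$, with $u_0$ real and $\mathsf J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Lemma~\ref{l:sign} gives $\zeta\cdot b(\zeta\zeta^T)=0$ for real $\zeta$. So $b(\zeta\zeta^T)$ is $\zeta^\perp$ times a binary cubic. As in the previous proof, and since $\adj(u_0)u_0=\det(u_0)I_2$, we get $b=\adj(u_0)w_1+\rho\mathsf Jw_2$ with real linear maps $w_1,w_2$ of $u$. With $w=z+w_1+iw_2$ this yields
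\[
h=s\det u-w^*\adj(u)w-c_0(u).
\]
If $u\succeq0$ is nonreal of rank one, some real $z$ makes the middle term vanish. Hence $c_0\ge0$ on $\partial L$.

By Lemma~\ref{l:sign}, $s\det u-c_0(u)$ is a hyperbolic cubic in five variables. By \cite{Netzer}, its cone is given by a pencil $sB+\mathsf L(u)$, necessarily with $B\succeq0$. Consider
\[
\begin{pmatrix}sB+\mathsf L(u)&w^*\otimes B^{1/2}\\ w\otimes B^{1/2}&u\otimes I\end{pmatrix}.
\]
For $u\succ0$ its Schur complement is $(s-w^*u^{-1}w)B+\mathsf L(u)$, which is positive semidefinite exactly when $h\ge0$. So this pencil defines $\Lambda$.
\end{proof}

\subsection{The results in seven and six variables}

\begin{theorem}\label{t:seven}
Let $h$ be a hyperbolic cubic in at most seven variables whose real singular points are isolated. Then its hyperbolicity cone is spectrahedral.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:rank}, we may assume that $Q$ has rank at least four at all real singular points. The coranks are then at most two, and corank two forces rank four. If such a point has $F_4=0$, apply Proposition~\ref{p:veronese}. Otherwise all points are tame by Lemma~\ref{l:tame}, and Theorem~\ref{t:tame} applies.
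\end{proof}

\begin{corollary}\label{c:six}
Every hyperbolic cubic in six variables has a spectrahedral cone.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:rank} and Theorem~\ref{t:seven}, we may assume that some real singular point is non-isolated and has corank one. Its residual germ is zero, so there are infinitely many real singular points. Take two of them as coordinate points. In suitable coordinates $(u_1,u_2,s,z)$, with $z\in\R^3$ and $s(e)>0$,
\[
h=su_1u_2-u_1a_2(z)-u_2a_1(z)+c(z,s),\qquad sh=(su_1-a_1)(su_2-a_2)-G .
\]
The $a_i$ are positive semidefinite, and $G=a_1a_2-sc\ge0$ by Lemma~\ref{l:sign}.

We claim that $G$ is a sum of squares. A nonnegative quaternary quartic with infinitely many real projective zeros is one \cite{CLR}. Singular points satisfy $su_i=a_i$ and project to zeros of $G$. So if $G$ has finitely many zeros, infinitely many singular points lie over one of them. That zero has the form $(z_0,0)$, with $a_1(z_0)=a_2(z_0)=c(z_0,0)=0$. In the coordinate $t$ along $z_0$, the form $G$ then has degree at most two, and its terms involving $t$ are divisible by $s$. By nonnegativity, $G$ is a nonnegative multiple of a square $(st+q)^2$ plus a nonnegative ternary quartic. The claim follows from \cite{Hilbert}.

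Write $G=\sum(q_j(z)+s\lambda_j(z,s))^2$. Put $\hat u=(u_1,u_2,-\lambda)$ and $\psi=(a_1,a_2,q)$, and let $B$ be the Lorentz form $u_1u_2-|\cdot|^2$. Then $B(\psi)=0$ and
\[
h=sB(\hat u)-2B(\hat u,\psi(z)).
\]
By Lemma~\ref{l:sign}, the right side is hyperbolic in independent variables $(s,\hat u,z)$. The points with $s=1$, $z=0$ and large $u_1,u_2$ are interior to both cones. So it suffices to treat this larger cubic.

Since $B(\psi)=0$, the pairing $B(\psi(z),\psi(z'))$ is a nonnegative quadratic form in the minors $p_{ij}$ of $z\wedge z'$. If it is nonzero, a change of the basis of $\R^3$ makes it $\frac12(p_{12}^2+\alpha p_{13}^2+\alpha'p_{23}^2)$, with $\alpha,\alpha'\in\{0,1\}$. The same pairing is given by $ww^*\in(\Herm_2(\mathbb H),\det)$, where $w=(z_1+\alpha'iz_3,\ z_2+\alpha jz_3)^T$. The images of both maps span Lorentz spaces. After adding zero coordinates, Witt's theorem lets us assume
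\[
\hat u=(u,u')\in\Herm_2(\mathbb H)\oplus\R^k,\qquad B=\det u-|u'|^2,\qquad\psi=\textstyle\sum_jw_jw_j^*,
\]
with $w_j$ linear in $z$. This also holds if the pairing is zero, since $\psi$ is then a sum of squares times one null vector.

The open cone is given by $u\succ0$, $B(\hat u)>0$ and $s>\sum w_j^*\adj(u)w_j/B(\hat u)$. The pencil
\[
\begin{pmatrix}u&u'^T\otimes I_2\\u'\otimes I_2&I_k\otimes\adj u\end{pmatrix}
\]
is positive definite exactly under the first two conditions. The upper left block of its inverse is $\adj(u)/B(\hat u)$. Bordering copies of it by $s$ and the $w_j$ gives a quaternionic pencil for the cone, and hence a complex one.
\end{proof}

\section{Conclusion}

The statement one would most like to have is the exact number of variables up to which all cubic hyperbolicity cones are spectrahedral. We have not determined it. In seven variables, the cases left open have $\operatorname{rank}Q\ge4$ at all real singular points, and at least one of these points is non-isolated. Along a real singular curve, any kernel must vanish on the real secants. By analytic continuation it vanishes on the complex secants too, so further local constructions are needed.

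Two other questions remain. The first is whether the sum-of-squares condition in Definition~\ref{d:tame} can be removed for isolated singularities. The second is whether the pencils of Theorem~\ref{t:seven} can be chosen of bounded size. Since smooth cubics are dense among the hyperbolic ones, such a bound would settle seven variables completely.

\end{document}
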